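# Derived Hodge-to-de Rham Degeneration via Local Cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Wang proved that the derived Hodge-to-de Rham spectral sequence of an integral projective complex curve degenerates at $E_2$ if its singularities are analytically quasihomogeneous. We give a short proof of their theorem, with no local complete intersection hypothesis. The first page with supports at a singular point depends only on the analytic local ring. It can therefore be computed on a graded cone, where Cartan's formula applies.

## 1. Introduction

The Hodge-to-de Rham spectral sequence of a smooth projective complex variety has no nonzero differentials, by Hodge theory or by the algebraic argument of Deligne and Illusie [DI]. On a singular variety $X$, one replaces differential forms by derived exterior powers of the cotangent complex $\mathbb L_X$. The Hodge-completed derived de Rham complex [Il, Chapter VIII], [Bh, Construction 4.1] then gives a spectral sequence with

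$$
E_1^{p,q}(X)=H^q\Big(X,\bigwedge\nolimits^p\mathbb L_X\Big)\quad(p\ge0),
\qquad d_r:E_r^{p,q}\longrightarrow E_r^{p+r,q-r+1}.
$$

A single singular point of a curve can contribute to infinitely many columns.

Degeneration at $E_2$ for nodal projective curves and for the cuspidal cubic is due to He [He]. He and Wang [HW] extended it to all integral projective curves with quasihomogeneous singularities, and we give a simpler proof of this theorem. They also found a counterexample to the converse and proved partial converses. Those are separate results, which we do not treat.

### 1.1. Statements and hypotheses

Let $X$ be an integral projective curve over $\mathbb C$, and let $\Sigma$ be its finite set of singular points.

**Definition 1.1.** We call $x\in\Sigma$ *analytically quasihomogeneous* if
$$
\mathcal O_{X^{\mathrm{an}},x}\cong\mathbb C\{z_1,\dots,z_e\}/(f_1,\dots,f_s),
$$
where, for some weights $w_1,\dots,w_e>0$ on the variables, each $f_i$ is weighted homogeneous of positive degree.

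**Theorem 1.2** (He–Wang [HW, Section 1.1]). *Suppose that all points of $\Sigma$ are analytically quasihomogeneous. Then $E_2^{p,q}(X)=0$ for every $p\ge2$ and $q\in\mathbb Z$. In particular, the spectral sequence degenerates at $E_2$.*

### 1.2. Proof and organization

The proof in [HW, Sections 3–5] describes the first page by Tate resolutions, completes their coefficients, and shows that the result is independent of the formal presentation. It then contracts with the Euler derivation and descends by finite-length arguments, treating the position $(2,0)$ separately through torsion one-forms.

We keep the Euler contraction and replace the other steps by taking supports in $\Sigma$. This leaves the columns $p\ge2$ unchanged, and it makes the whole first page invariant under passage to the analytic local ring. The comparison maps are induced by ring homomorphisms, so they automatically commute with $d_1$. No Tate models, completed forms or finite-dimensionality of the first page are needed, and all bidegrees with $p\geq2$ are handled together.

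Both ingredients have precedents. The Euler contraction underlies the Poincaré lemma for quasihomogeneous germs (see [Re]) and Goodwillie's theorem on the cyclic homology of graded algebras [Go]. Reducing a curve singularity to a graded ring through an analytic isomorphism is a method of Weibel [We1] and Geller–Reid–Weibel [GRW] in $K$-theory and cyclic homology. Proposition 3.1 is the corresponding principle for $\bigwedge^p\mathbb L$. Our contribution is to apply it to the first page with supports.

Section 2 fixes the construction and lists the standard facts that we use. Section 3 proves the theorem.

**Statement on the use of artificial intelligence.** The argument and text of this note were produced by an AI model.

## 2. The first page and its version with supports

Algebras are commutative. Forms and cotangent complexes are taken over $\mathbb C$ unless another base is shown. They are always the algebraic ones, even for a ring of convergent series.

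### 2.1. The derived de Rham complex

The derived de Rham complex can be formed from any simplicial polynomial resolution. We choose a functorial one to which derivations and gradings lift.

For a $\mathbb C$-algebra $R$, let $GR=\operatorname{Sym}_{\mathbb C}(R)$ be the symmetric algebra on the underlying vector space. Write $[r]$ for the generator corresponding to $r\in R$. The algebra maps
$$
\varepsilon:GR\to R,\quad[r]\mapsto r,\qquad\qquad
\delta:GR\to G^2R,\quad[r]\mapsto[[r]]
$$
make $G$ a comonad. The associated simplicial algebra $P_n(R)=G^{n+1}R$ has faces $G^i\varepsilon$ and degeneracies $G^i\delta$. Its terms are polynomial algebras. It resolves $R$, since $r\mapsto[r]$ supplies an extra degeneracy on underlying vector spaces [We2, Section 8.6].

Let $K_R^p$ be the complex with $\Omega^p_{P_n(R)}$ in degree $-n$, whose differential is the alternating sum of the faces. For a $\mathbb C$-scheme $Z$, let $K_Z^p$ be the sheafification of $U\mapsto K^p_{\mathcal O_Z(U)}$. Exterior differentiation gives maps of complexes $d:K_Z^p\to K_Z^{p+1}$. The derived de Rham complex is the resulting total complex, filtered by $p$, and Hodge completion does not change its graded pieces. Hence
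$$
E_1^{p,q}(X)=H^q(X,K_X^p),
$$
and $d_1$ is induced by $d$, up to a sign that does not affect exactness.

We use the following facts [Il, Chapters I–III].

**(F1)** The complexes $K_R^p$ and $K_Z^p$ represent $\bigwedge^p\mathbb L_R$ and $\bigwedge^p\mathbb L_Z$, naturally in $R$ and $Z$. For $Z=\operatorname{Spec}R$, the latter is the quasi-coherent complex associated with the former, so $H^q(K_R^p)\cong H^q(Z,K_Z^p)$. For smooth $Z$, we have $K_Z^p\simeq\Omega_Z^p$.

**(F2)** Derived exterior powers commute with derived extension of scalars.

**(F3)** A homomorphism $R\to A$ gives a distinguished triangle $\mathbb L_R\otimes_R^{\mathbf L}A\to\mathbb L_A\to\mathbb L_{A/R}$. If it is flat, $R'$ is an $R$-algebra and $A'=A\otimes_RR'$, then $\mathbb L_{A/R}\otimes_A^{\mathbf L}A'\simeq\mathbb L_{A'/R'}$.

### 2.2. Rows with supports

For a closed subset $S\subset Z$, put
$$
E_S^{p,q}(Z)=H_S^q(Z,K_Z^p).
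$$
For each $q$, the maps $d$ make $E_S^{\bullet,q}(Z)$ a complex, contravariant in the pair $(Z,S)$. By excision, it is unchanged when $Z$ is replaced by an open neighborhood of $S$. On affine schemes we use the usual formula for local cohomology [St, Tags 0A6R and 0A6T], which by (F1) takes the following form.

**(F4)** Let $R$ be Noetherian, let $S=V(I)$ with $I=(a_1,\dots,a_r)$, and put $\check C=\bigotimes_i\big(R\to R[a_i^{-1}]\big)$, with each factor in degrees $0,1$. This is a bounded complex of flat modules with $I$-power torsion cohomology, and
$$
E_S^{p,q}(\operatorname{Spec}R)\cong H^q\Big(\bigwedge\nolimits^p\mathbb L_R\otimes_R\check C\Big),
$$
naturally in $(R;a_1,\dots,a_r)$.

**Lemma 2.1.** *If $Z\setminus S$ is smooth of dimension one, then the map $E_S^{p,q}(Z)\to H^q(Z,K_Z^p)$ is bijective for all $p\ge2$ and all $q$.*

*Proof.* By (F1), $K_Z^p$ is acyclic on $Z\setminus S$ for $p\geq 2$. Apply the long exact sequence of cohomology with supports. ∎

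## 3. From quasihomogeneity to degeneration

We show that rows with supports are analytic invariants, and that on a graded cone they are exact in columns $p\ge2$. The theorem follows by forgetting supports.

### 3.1. Change of local ring

**Proposition 3.1.** *Let $R\to A$ be a flat homomorphism of Noetherian $\mathbb C$-algebras. Let $\mathfrak m\subset R$ be an ideal with $R/\mathfrak m=A/\mathfrak mA=\mathbb C$, and let $y$ and $y'$ be the closed points defined by $\mathfrak m$ and $\mathfrak mA$. Then, for every $q$, pullback is an isomorphism of complexes*
$$
E_y^{\bullet,q}(\operatorname{Spec}R)\xrightarrow{\ \sim\ }E_{y'}^{\bullet,q}(\operatorname{Spec}A).
$$

*Proof.* Pullback commutes with $d$, so we may fix $p$. Let $M$ be the cone in $D(R)$ of $\bigwedge^p\mathbb L_R\to\bigwedge^p\mathbb L_A$, and form $\check C$ from generators of $\mathfrak m$. Then $\check C\otimes_RA$ is the corresponding complex for $\mathfrak mA$. By (F4), it suffices to prove that $M\otimes_R^{\mathbf L}\check C=0$.

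Put $k=R/\mathfrak m$. Flatness gives $A\otimes_R^{\mathbf L}k=k$, so $N\otimes_R^{\mathbf L}k=N\otimes_A^{\mathbf L}k$ for every $N\in D(A)$. By (F3), we have $\mathbb L_{A/R}\otimes_A^{\mathbf L}k\simeq\mathbb L_{k/k}=0$, and hence
$$
\mathbb L_R\otimes_R^{\mathbf L}k\xrightarrow{\ \sim\ }\mathbb L_A\otimes_A^{\mathbf L}k.
$$
Taking $p$-th derived exterior powers over $k$ and using (F2), we obtain $M\otimes_R^{\mathbf L}k=0$.

Every $\mathfrak m$-power torsion module $T$ is a filtered union of finite iterated extensions of copies of $k$. Thus $M\otimes_R^{\mathbf L}T=0$. Since $\check C$ is bounded and its cohomology modules are of this kind, $M\otimes_R^{\mathbf L}\check C=0$. ∎

### 3.2. The Euler contraction on a cone

**Proposition 3.2.** *Let $B=\bigoplus_{\lambda\ge0}B_\lambda$ be a finitely generated algebra graded by nonnegative real numbers, with $B_0=\mathbb C$. Let $Z=\operatorname{Spec}B$, and let $o$ be the point defined by $B_{>0}$. If $Z\setminus\{o\}$ is smooth of dimension one, then each complex $E_o^{\bullet,q}(Z)$ is exact at every $p\ge2$.*

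*Proof.*

1. *The contraction.* A $\mathbb C$-linear derivation $\xi$ of an algebra $R$ induces the derivation $G\xi$ of $GR$ given by $[r]\mapsto[\xi r]$. On generators one checks that
$$
\varepsilon\circ G\xi=\xi\circ\varepsilon,
$$
and that $G\varphi\circ G\xi=G\xi'\circ G\varphi$ whenever an algebra map $\varphi$ satisfies $\varphi\circ\xi=\xi'\circ\varphi$. The derivations $G^{n+1}\xi$ of $P_n(R)$ therefore commute with the faces, and they are natural in $(R,\xi)$.

   Apply this to the derivation $\xi$ of $\mathcal O_Z$ that multiplies $B_\lambda$ by $\lambda$. Contraction with its lifts gives maps of complexes of sheaves $\iota:K_Z^p\to K_Z^{p-1}$. By Cartan's formula, the Lie derivative along the lifts is
$$
L=d\iota+\iota d,
$$
and it commutes with $d$. Being induced by sheaf maps, $\iota$ and $L$ act on $E_o^{\bullet,q}(Z)$ and satisfy the same identities there.

2. *Invertibility of $L$ for $p\ge2$.* Lemma 2.1 and (F1) identify $E_o^{p,q}(Z)$ with $H^q(K_B^p)$, compatibly with $L$. Grade $GB$ by giving $[b]$ weight $\lambda$ for $b\in B_\lambda$. Then $G\xi$ is multiplication by the weight. No weight is negative, so $(GB)_0=G(B_0)$. Iterating, and letting $d$ preserve weights, we obtain a decomposition into subcomplexes
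$$
K_B^p=\bigoplus_{\lambda\ge0}(K_B^p)_\lambda,\qquad
L=\lambda\ \text{ on }(K_B^p)_\lambda,\qquad
(K_B^p)_0=K_{B_0}^p.
$$
Since $B_0=\mathbb C$, the last complex is acyclic by (F1). Hence $L$ is bijective on $H^q(K_B^p)$.

3. *Exactness.* Let $p\geq2$, and let $u\in E_o^{p,q}(Z)$ satisfy $du=0$. Put $v=L^{-1}u$. Then $L(dv)=du=0$, so $dv=0$ by step 2 in column $p+1$. Therefore $u=Lv=d(\iota v)$. ∎

### 3.3. Return to the curve

**Theorem 1.2** (restated). *If all points of $\Sigma$ are analytically quasihomogeneous, then $E_2^{p,q}(X)=0$ for $p\ge2$ and all $q$, and the spectral sequence degenerates at $E_2$.*

*Proof.*

1. *Exactness with supports.* Fix $x\in\Sigma$, and present $A=\mathcal O_{X^{\mathrm{an}},x}$ as in Definition 1.1. Only finitely many monomials have a given weight, so the $f_i$ are polynomials. Put
$$
B=\mathbb C[z_1,\dots,z_e]/(f_1,\dots,f_s),\qquad Z=\operatorname{Spec}B.
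$$
The analytic local ring of $Z$ at the origin $o$ is $A$. Thus a punctured analytic neighborhood of $o$ is smooth of dimension one. The automorphisms $z_j\mapsto t^{w_j}z_j$, for small real $t>0$, move any closed point of $Z\setminus\{o\}$ into this neighborhood. So $Z\setminus\{o\}$ is smooth of dimension one, and Proposition 3.2 applies to $B$.

   Let $\operatorname{Spec}R$ be an affine neighborhood of $x$ in $X$. The map from an algebraic local ring to the corresponding analytic local ring is flat, and the maximal ideal of the first generates that of the second [Se, §2, no. 6]. Hence Proposition 3.1 applies to both maps
$$
R\longrightarrow A\longleftarrow B.
$$
Together with excision, it gives isomorphisms of complexes
$$
E_x^{\bullet,q}(X)\cong E_{\mathfrak m_A}^{\bullet,q}(\operatorname{Spec}A)\cong E_o^{\bullet,q}(Z).
$$
By Proposition 3.2, the complex $E_\Sigma^{\bullet,q}(X)=\bigoplus_{x\in\Sigma}E_x^{\bullet,q}(X)$ is exact at every $p\ge2$.

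2. *Forgetting supports.* By Lemma 2.1, the map of complexes
$$
E_\Sigma^{\bullet,q}(X)\longrightarrow E_1^{\bullet,q}(X)
$$
is bijective in columns $p\ge2$. A $d_1$-cycle in such a column therefore lifts to $E_\Sigma^{p,q}(X)$, and its lift is a cycle by injectivity in column $p+1$. The lift is a boundary by step 1, so the original cycle is a boundary. Thus $E_2^{p,q}(X)=0$ for $p\ge2$.

   For $r\ge2$, every $d_r$ starts in a column $p\ge0$ and lands in a column $p+r\ge2$. It is therefore zero. ∎

**Remark 3.3.** The operator $L$ is never inverted in column one. At $(2,0)$, the primitive lies in $H^0_\Sigma(X,K_X^1)$, which maps directly to $E_1^{1,0}(X)$. It plays the role of the torsion primitive in [HW, Section 5].

**Remark 3.4.** Projectivity and integrality are not needed. Let $X$ be any scheme of finite type over $\mathbb C$, of dimension at most $n$, that is smooth outside finitely many analytically quasihomogeneous points. Replacing "dimension one" by "dimension at most $n$" and "$p\ge2$" by "$p>n$" in the argument gives $E_2^{p,q}(X)=0$ for all $p>n$ and all $q$.
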